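\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\H{\mathbb{H}}
\def\bE{\mathbf{E}}
\def\Ac{\mathcal{A}}
\def\Dc{\mathcal{D}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Hc{\mathcal{H}}
\def\Lc{\mathcal{L}}
\def\Nc{\mathcal{N}}
\def\Xc{\mathcal{X}}
\def\sD{\mathsf{D}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\be{\mathbf{e}}
\def\eps{\varepsilon}
\def\hU{\widehat U}
\def\hZ{\widehat Z}
\def\hV{\widehat V}
\def\hP{\widehat\Phi}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Sharp and a priori error estimates for deep backward schemes}
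\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the deep backward schemes of Hur\'e, Pham and Warin for semilinear PDEs. With $N$ time steps of lengths $h_i$, their estimate for DBDP1 contains the term $N\sum_i\eps_i^v+\sum_i\eps_i^z$, where $\eps_i^v,\eps_i^z$ are approximation errors of functions that depend on the trained networks. We replace it by $(\sum_i\sqrt{\eps_i^v})^2+\sum_ih_i\eps_i^z$, with a dimension-free constant, and show that the remaining dependence on $N$ is optimal. We then ask whether the error is controlled by the best approximation of the true solution. For constant width the answer is no: with any fixed number of neurons, DBDP1 can fail to converge on a heat equation whose solution is a single neuron at all times. The answer is yes if the width at each step is drawn at random among $k,2k,\ldots,Nk$. Apart from the time discretization, the mean error of DBDP1 and of DBDP2 is then bounded by the best approximation error at width $k$ in a discrete parabolic norm. The constant is independent of $N$, the dimension, the depth and the activation, and the weights are unconstrained. Widths of order $Nk$ are necessary, whatever rule selects them.
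\end{abstract}

\noindent{\bf Key words:} Deep neural networks, semilinear PDEs, backward stochastic differential equations, error propagation, overparametrization.

\medskip
\noindent{\bf MSC Classification:} 60H35, 65C30, 65M15.

\section{Introduction}

We are concerned with neural network approximations of the semilinear parabolic equation
\begin{equation}\label{PDE}
\partial_tu+\Lc u+f(\cdot,\cdot,u,\sigma^\top D_xu)=0\ \text{ on }[0,T)\times\R^d,\qquad u(T,\cdot)=g.
\end{equation}
Here $\Lc u=\frac12\mathrm{Tr}(\sigma\sigma^\top D_x^2u)+\mu\cdot D_xu$ is the generator of the diffusion
\[
d\Xc_t=\mu(t,\Xc_t)\,dt+\sigma(t,\Xc_t)\,dW_t,\qquad \Xc_0=x_0,
\]
and $W$ is a $d$-dimensional Brownian motion with augmented filtration $(\Fc_t)$.

The scheme DBDP1 of Hur\'e, Pham and Warin \cite{HPW} runs backward along a grid $\pi$ with $N$ steps $h_0,\ldots,h_{N-1}$. At each date it fits one network to $u$ and one to $\sigma^\top D_xu$. Their main result, Theorem 4.1 of \cite{HPW}, bounds the squared error $\Ec$ as follows:
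\begin{equation}\label{old}
\Ec\le C\Big(\Dc(\pi)+N\sum_{i=0}^{N-1}\eps_i^v+\sum_{i=0}^{N-1}\eps_i^z\Big).
\end{equation}
The term $\Dc(\pi)$ comes from the time discretization, and $\eps_i^v,\eps_i^z$ are the squared distances from the two regression targets at step $i$ to the network classes. This leaves two questions. Are the weights in \eqref{old} the right ones? And can the targets, which depend on the networks trained so far, be replaced by the solution of \eqref{PDE}? The closest results known to us are the following.
\begin{itemize}
\item Later analyses of one-step schemes keep weights as large as those of \eqref{old}. See Ouyang, Xiao and Wang \cite{OXW}, who treat the generalization error, and Han, Ji and Li \cite{HJL}, who treat a regression variant.
\item Germain, Pham and Warin \cite{GPW} obtain $\sum_i(\eps_i^v+h_i\eps_i^z)$ for a different, multistep scheme, again with targets that depend on the training. For DBDP1 they obtain a rate in the number of neurons by using GroupSort networks with constrained Lipschitz constants.
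\item For regression on \emph{linear} spaces, bounds by the projection errors of the exact time-discrete solution are classical \cite{LGW,GT}. They use the fact that orthogonal projections are contractions. A best approximation from a nonconvex set has no such property, and the triangle inequality loses a factor $2$ at each step.
\item For dynamics projected on a nonlinear manifold, quasi-optimality is known locally under curvature conditions \cite{Lub}. Obstructions for neural networks, such as the collapse of the tangent space, are discussed in \cite{ZCVP}.
\end{itemize}

We answer both questions, for Lipschitz drivers and unconstrained feedforward networks.
\begin{itemize}
\item[(1)] For the unmodified scheme DBDP1, the network terms in \eqref{old} can be replaced by
\[
\Big(\sum_i\sqrt{\eps_i^v}\Big)^2+\sum_ih_i\,\eps_i^z
\]
(Theorem \ref{thA}). This gains a factor $N$ on the gradient network. The factor $N$ in front of $\sum_i\eps^v_i$ cannot be replaced by $o(N)$ (Theorem \ref{thC}).
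\item[(2)] If the width at each step is drawn from a triangular law on $\{k,2k,\ldots,Nk\}$, the network terms can be replaced, in the mean, by the best approximation error of the \emph{true solution} at width $k$ (Theorem \ref{thB}). For constant coefficients, the contribution of the value network is then at most a parabolic approximation error of $u$ which does not depend on $N$ at all (Corollary \ref{cor}). The theorem also covers DBDP2, and has a version for variational inequalities.
\item[(3)] Neither the variation of the width nor its size can be dispensed with. At constant width, DBDP1 may fail to converge although the solution lies in the network class (Theorem \ref{thC}), and however large that width is, errors may be amplified by $e^{c\sqrt N}$ (Theorem \ref{thD}). Any rule for choosing the widths needs $cNk$ neurons to compete with width $k$ (Theorem \ref{thE}).
\end{itemize}

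Comparing a nonconvex projection with the elements of a smaller class is an idea from sparse optimization \cite{JTK}. The inner product estimated in Lemma \ref{lemex} is the one that defines the relative concavity of Liu and Barber \cite{LB}, and we bound it by the usual step of greedy approximation \cite{Bar}. The additional observation is that, at a random width, $k$ more neurons lower the loss very little on average, and what they gain is absorbed by the dissipation in the energy estimate.

Section \ref{secNN} records two properties of neural networks, and Section \ref{secalgo} describes the schemes. The error estimates are proved in Section \ref{secconv} and the lower bounds in Section \ref{seclow}.

\section{Feedforward neural networks}\label{secNN}

Fix $L\ge2$ and a Lipschitz activation $\varrho:\R\to\R$, applied componentwise. Let $\Nc_m^q$ be the set of maps
\[
A_L\circ\varrho\circ A_{L-1}\circ\cdots\circ\varrho\circ A_1:\R^d\to\R^q,
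\]
where the $A_\ell$ are arbitrary affine maps and each of the $L-1$ hidden layers has $m$ neurons. We call $m$ the width and write $\Nc_m=\Nc_m^1$.

\medskip
\noindent{\bf (P1)} $\Nc_m^q$ is stable under multiplication by scalars and addition of constants, and $\Nc_m^q+\Nc_k^q\subset\Nc_{m+k}^q$.

\noindent{\bf (P2)} An element of $\Nc_m$ depends on $x$ only through $m$ linear forms.

\medskip
The inclusion in (P1) is obtained by placing two networks side by side. The upper bounds use only (P1).

\section{Deep backward schemes for semilinear PDEs}\label{secalgo}

Equation \eqref{PDE} is represented \cite{PP} by the backward stochastic differential equation
\begin{equation}\label{BSDE}
Y_t=g(\Xc_T)+\int_t^Tf(s,\Xc_s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dW_s,\qquad Y_t=u(t,\Xc_t).
\end{equation}
Let $\pi=\{0=t_0<\cdots<t_N=T\}$, $h_i=t_{i+1}-t_i$, $|\pi|=\max_ih_i$ and $\Delta W_i=W_{t_{i+1}}-W_{t_i}$. The Euler scheme is $X_0=x_0$, $X_{i+1}=X_i+\mu(t_i,X_i)h_i+\sigma(t_i,X_i)\Delta W_i$. We write $\|\cdot\|$ for the $L^2(\P)$ norm, and
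\[
\E_i=\E[\,\cdot\,|\Fc_{t_i}],\qquad \sD_i\xi=h_i^{-1}\E_i[\xi\Delta W_i],\qquad f_i(y,z)=f(t_i,X_i,y,z).
\]
Sums and maxima over $i$ run from $0$ to $N-1$.

\subsection{The schemes DBDP1 and DBDP2 of \cite{HPW}}

The admissible pairs of width $m$ at date $t_i$ are
\begin{align*}
\text{DBDP1:}\quad&\Hc_{i,m}=\{(U(X_i),V(X_i)):U\in\Nc_m,\ V\in\Nc_m^d\},\\
\text{DBDP2:}\quad&\Hc_{i,m}=\{(U(X_i),\sigma^\top(t_i,X_i)D_xU(X_i)):U\in\Nc_m\},
\end{align*}
with $\varrho\in C^1$ in the second case. In both cases (P1) gives
\begin{equation}\label{add}
s\,\Hc_{i,m}+s'\,\Hc_{i,k}\subset\Hc_{i,m+k},\qquad s,s'\in\R.
\end{equation}
Start from $\hU_N=g(X_N)$. For $i=N-1,\ldots,0$, given a width $m_i$, set
\[
L_i(y,z)=\big\|\hU_{i+1}-y+h_if_i(y,z)-z\cdot\Delta W_i\big\|^2,
\]
and choose $\hP_i=(\hU_i,\hZ_i)\in\Hc_{i,m_i}$ such that
\begin{equation}\label{scheme}
L_i(\hP_i)\le\inf_{\Hc_{i,m_i}}L_i+\omega_i.
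\end{equation}
The deterministic tolerances $\omega_i\ge0$ allow for inexact training and for infima that are not attained. We put $\bar\omega=(\sum_i\sqrt{\omega_i})^2$. The setting of \cite{HPW} is $m_i=m$ and $\omega_i=0$. As there, we do not analyze how \eqref{scheme} is achieved.

\subsection{Random widths}

Fix integers $k\ge1$ and $m\ge0$. When step $i$ begins, draw $J_i$ independently of $W$ and of the steps already performed, and set
\begin{equation}\label{widths}
m_i=m+kJ_i,\qquad \mathbf P(J_i=j)=\frac{2j}{N(N+1)},\quad j=1,\ldots,N.
\end{equation}
Nothing else is changed. We write $\bE$ for the expectation over these draws; $\E$ and $\|\cdot\|$ refer to $W$ alone.

\subsection{Variational inequalities: the scheme RDBDP}

For the problem with obstacle $g$, the scheme RDBDP of \cite{HPW} computes a pair $\hP_i=(\widetilde U_i,\hZ_i)$ by \eqref{scheme} with the classes of DBDP1, and then sets $\hU_i=\max(\widetilde U_i,g(X_i))$.

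\section{Convergence analysis}\label{secconv}

We work under the standard assumptions used in \cite{HPW}, on grids for which $N|\pi|$ stays bounded.

\medskip
\noindent{\bf (H1)} The functions $\mu,\sigma,f$ are uniformly $\frac12$-H\"older in $t$ and Lipschitz in their other variables. The function $g$ is measurable with linear growth.

\medskip
Let $K$ be such that $|f(t,x,y,z)-f(t,x,y',z')|\le K(|y-y'|+|z-z'|)$. \emph{Throughout this section, $C$ denotes constants depending only on $T$ and $K$, and $|\pi|$ is below a threshold depending only on $T$ and $K$.} Constants $C_0$ may depend on all the data of \eqref{PDE} and on the bound on $N|\pi|$, but not otherwise on $\pi$, nor on the networks.

\subsection{Convergence of DBDP1}

The exact time-discrete solution is defined by
\begin{equation}\label{Ypi}
Y_N^\pi=g(X_N),\qquad Z_i^\pi=\sD_iY_{i+1}^\pi,\qquad Y_i^\pi=\E_iY_{i+1}^\pi+h_if_i(Y_i^\pi,Z_i^\pi).
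\end{equation}
We use its classical error estimate (\cite{BT,Zha}; in this form, see \cite[(4.2)]{GPW}):
\begin{equation}\label{disc}
\max_i\|Y_{t_i}-Y_i^\pi\|^2+\sum_i\int_{t_i}^{t_{i+1}}\|Z_t-Z_i^\pi\|^2dt\le C_0\Dc(\pi),
\end{equation}
where
\[
\Dc(\pi)=\|g(\Xc_T)-g(X_N)\|^2+|\pi|+\sum_i\int_{t_i}^{t_{i+1}}\Big\|Z_t-\frac1{h_i}\E_i\int_{t_i}^{t_{i+1}}Z_s\,ds\Big\|^2dt .
\]
If $g$ is Lipschitz, then $\Dc(\pi)=O(|\pi|)$ \cite{Zha}. The error studied in \cite{HPW} and its discrete counterpart are
\begin{align*}
\Ec&=\max_i\|Y_{t_i}-\hU_i\|^2+\sum_i\int_{t_i}^{t_{i+1}}\|Z_t-\hZ_i\|^2dt,\\
\Ec^\pi&=\max_i\|Y_i^\pi-\hU_i\|^2+\sum_ih_i\|Z_i^\pi-\hZ_i\|^2 .
\end{align*}
By \eqref{disc}, $\Ec\le C_0\Dc(\pi)+2\Ec^\pi$. The regression targets at step $i$ are $\bar Z_i=\sD_i\hU_{i+1}$ and the solution $\hV_i$ of $\hV_i=\E_i\hU_{i+1}+h_if_i(\hV_i,\bar Z_i)$. The quantities in \eqref{old} are
\[
\eps_i^v=\inf_{U\in\Nc_{m_i}}\|\hV_i-U(X_i)\|^2,\qquad \eps_i^z=\inf_{V\in\Nc^d_{m_i}}\|\bar Z_i-V(X_i)\|^2 .
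\]

\begin{Theorem}[Sharp estimate for DBDP1]\label{thA}
Under {\bf (H1)}, for any widths, DBDP1 satisfies
\begin{equation}\label{estA}
\Ec^\pi\le C\Big[\Big(\sum_i\sqrt{\eps_i^v}\Big)^2+\sum_ih_i\eps_i^z+\bar\omega\Big].
\end{equation}
The same bound, increased by $C_0\Dc(\pi)$, holds for $\Ec$.
\end{Theorem}

\begin{Remark}
By the Cauchy--Schwarz inequality, this implies \eqref{old}. The weight $h_i$ is the natural one: whenever $\hU=Y^\pi$, we have $\bar Z=Z^\pi$ and hence $\Ec^\pi\ge\sum_ih_i\eps_i^z$. The first term is attained, up to a constant, in Theorem \ref{thC}.
\end{Remark}

We use Gronwall's lemma in the following form.

\begin{Lemma}\label{gron}
Let $x_i,q_i,c_i,\alpha_i,\gamma_i\ge0$, with $x_N=0$ and $\sum_ic_i\le C$, and let $\bar x=\max_ix_i$. If
$x_i^2+q_i\le(1+c_i)x_{i+1}^2+\alpha_i\bar x+\gamma_i$ for all $i$, then
$\bar x^2+\sum_iq_i\le C[(\sum_i\alpha_i)^2+\sum_i\gamma_i]$.
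\end{Lemma}

\begin{proof}
Backward induction gives $x_i^2+\sum_{l\ge i}q_l\le e^{\sum_lc_l}(\bar x\sum_l\alpha_l+\sum_l\gamma_l)$. Take the maximum over $i$ and use Young's inequality to bound $\bar x$. Then take $i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
\emph{Step 1: the loss as a residual.} Let $\H_i=L^2(\Fc_{t_i};\R\times\R^d)$, with norm $\|(y,z)\|_i^2=\|y\|^2+h_i\|z\|^2$ and inner product $\langle\cdot,\cdot\rangle_i$. The map $(y,z)\mapsto y+z\cdot\Delta W_i$ embeds $\H_i$ isometrically in $L^2(\Fc_{t_{i+1}})$. The orthogonal projection on its image corresponds to $\Pi_i\xi=(\E_i\xi,\sD_i\xi)$. In particular,
\begin{equation}\label{bessel}
\|\Pi_i\xi\|_i\le\|\xi\|,
\end{equation}
a dimension-free inequality which is also used in \cite{WW}. For $\Psi\in\H_i$ define
\[
R_i(\Psi)=\Pi_i\hU_{i+1}+(h_if_i(\Psi),0)-\Psi .
\]
By Pythagoras' theorem, $L_i(\Psi)-\|R_i(\Psi)\|_i^2$ does not depend on $\Psi$. So \eqref{scheme} says that $r_i=(r_i^y,r_i^z):=R_i(\hP_i)$ satisfies
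\begin{equation}\label{min}
\|r_i\|_i^2\le\|R_i(\Psi)\|_i^2+\omega_i\qquad\text{for all }\Psi\in\Hc_{i,m_i}.
\end{equation}
With $\kappa_i=K\sqrt{h_i(1+h_i)}\le\frac12$, the Lipschitz condition on $f$ gives
\begin{equation}\label{lip}
\|R_i(\Psi)-R_i(\Psi')+(\Psi-\Psi')\|_i\le\kappa_i\|\Psi-\Psi'\|_i .
\end{equation}

\emph{Step 2: size of the residual.} Since $R_i(\hV_i,\bar Z_i)=0$, \eqref{min} and \eqref{lip} yield
\begin{equation}\label{rfull}
\|r_i\|_i^2\le4(\eps_i^v+h_i\eps_i^z)+\omega_i .
\end{equation}
The first component obeys a better bound. Apply \eqref{min} to $\Psi=(y,\hZ_i)$ with $y=U(X_i)$, $U\in\Nc_{m_i}$. The second component of $R_i(\Psi)$ is $r_i^z=\bar Z_i-\hZ_i$, which cancels from both sides. The first is $\hV_i-y+h_i(f_i(y,\hZ_i)-f_i(\hV_i,\bar Z_i))$. Taking the infimum over $U$ and then using \eqref{rfull}, we get
\begin{equation}\label{ry}
\|r_i^y\|\le(1+Kh_i)\sqrt{\eps_i^v}+Kh_i\|r_i^z\|+\sqrt{\omega_i}\le C\big(\sqrt{\eps_i^v}+h_i\sqrt{\eps_i^z}+\sqrt{\omega_i}\big).
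\end{equation}

\emph{Step 3: propagation.} Put $\Theta_i=(Y_i^\pi,Z_i^\pi)$, $(e_i,\zeta_i)=\hP_i-\Theta_i$, $e_N=0$, and $p_i=h_i(f_i(\hP_i)-f_i(\Theta_i))$. By \eqref{Ypi},
\begin{equation}\label{idA}
\Pi_ie_{i+1}=(e_i+r_i^y-p_i,\ \zeta_i+r_i^z).
\end{equation}
Hence, by \eqref{bessel},
\[
\|e_{i+1}\|^2\ge\|e_i\|^2-2\|e_i\|\big(\|r_i^y\|+\|p_i\|\big)+\tfrac12h_i\|\zeta_i\|^2-h_i\|r_i^z\|^2 .
\]
As $\|p_i\|\le Kh_i(\|e_i\|+\|\zeta_i\|)$, Young's inequality gives
\[
(1-Ch_i)\|e_i\|^2+\tfrac14h_i\|\zeta_i\|^2\le\|e_{i+1}\|^2+2\|r_i^y\|\,\|e_i\|+\|r_i\|_i^2 .
\]
Divide by $1-Ch_i\ge\frac12$. Lemma \ref{gron} shows that $\Ec^\pi\le C[(\sum_i\|r_i^y\|)^2+\sum_i\|r_i\|_i^2]$. We conclude by \eqref{rfull}, \eqref{ry} and $(\sum_ih_i\sqrt{\eps_i^z})^2\le T\sum_ih_i\eps_i^z$.
\end{proof}

\subsection{Convergence of DBDP1 and DBDP2 with random widths}

For an adapted square-integrable sequence $\eta=(\eta_i)_{i<N}$, define a discrete parabolic norm by
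\[
[\eta]_\pi^2=\inf\Big\{\sum_i\|a_i\|^2+\Big(\sum_i\|b_i-\E_ib_{i+1}\|\Big)^2\Big\}.
\]
The infimum is over decompositions $\eta_i=a_i+b_i$ into adapted square-integrable sequences, with $b_N=0$. The choice $b=0$ requires no regularity. The choice $a=0$ gives a quantity that stays bounded as $N\to\infty$ when $\eta$ samples an It\^o process with square-integrable coefficients. The best approximation errors at width $k$ are
\begin{align*}
\Ac_k&=\inf\Big\{\big[(Y_{t_i}-\phi_i)_i\big]_\pi^2+\sum_i\int_{t_i}^{t_{i+1}}\|Z_t-\psi_i\|^2dt\Big\},\\
\Ac_k^\pi&=\inf\Big\{\big[(Y_i^\pi-\phi_i)_i\big]_\pi^2+\sum_ih_i\|Z_i^\pi-\psi_i\|^2\Big\},
\end{align*}
with infima over $(\phi_i,\psi_i)\in\Hc_{i,k}$. Neither depends on the training.

\begin{Theorem}[A priori estimate]\label{thB}
Under {\bf (H1)}, with the widths \eqref{widths}, both DBDP1 and DBDP2 satisfy
\begin{equation}\label{estB}
\bE[\Ec^\pi]\le C(\Ac_k^\pi+\bar\omega),\qquad \bE[\Ec]\le C_0\Dc(\pi)+C(\Ac_k+\bar\omega).
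\end{equation}
\end{Theorem}

\begin{Remark}\label{remz}
(i) By Markov's inequality, \eqref{estB} holds without $\bE$ with probability at least $1-\delta$, at the cost of a factor $1/\delta$.

(ii) For DBDP2, Theorem 4.2 of \cite{HPW} requires one hidden layer, $C^1$ coefficients and weights bounded by some $\gamma_m$, and contains a term $\gamma_m^6/N$. None of this is needed here.

(iii) The proof applies to any nonempty sets $\Hc_{i,m}\subset\H_i$ satisfying \eqref{add}. If $f$ does not depend on $z$, the two minimizations in DBDP1 separate, and we may replace the gradient class by all of $L^2(\Fc_{t_i};\R^d)$ without changing $\hU$. Taking $b=0$ then gives
\begin{equation}\label{star}
\bE\max_i\|Y_i^\pi-\hU_i\|^2\le C\Big(\sum_i\delta_i(k)+\bar\omega\Big),\qquad\delta_i(k):=\inf_{U\in\Nc_k}\|Y_i^\pi-U(X_i)\|^2 .
\end{equation}
\end{Remark}

We keep the notation of Step 1 above, which is valid for both schemes, and set
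\[
\lambda_i(j)=\inf\{\|R_i(\Psi)\|_i^2:\Psi\in\Hc_{i,m+kj}\},\qquad G_i=\lambda_i(J_i)-\lambda_i(J_i+1).
\]
The function $\lambda_i$ is nonnegative and nonincreasing, and it is determined before $J_i$ is drawn. The number $G_i$ is what $k$ more neurons would gain at step $i$.

\begin{Lemma}\label{lemex}
For every $\Phi\in\Hc_{i,k}$,
\[
\langle r_i,\Phi-\hP_i\rangle_i\le\|\Phi-\hP_i\|_i\,\big(\kappa_i\|r_i\|_i+2\sqrt{G_i+\omega_i}\big).
\]
\end{Lemma}

\begin{proof}
Let $\Psi=\Phi-\hP_i$ and $s>0$. By \eqref{add}, $\hP_i+s\Psi\in\Hc_{i,m_i+k}$. By \eqref{lip}, $R_i(\hP_i+s\Psi)=r_i-s\Psi+\Delta$ with $\|\Delta\|_i\le\kappa_is\|\Psi\|_i$. Therefore
\[
\lambda_i(J_i+1)\le\|r_i\|_i^2-2s\langle r_i,\Psi\rangle_i+2s\kappa_i\|r_i\|_i\|\Psi\|_i+4s^2\|\Psi\|_i^2 .
\]
Insert $\|r_i\|_i^2\le\lambda_i(J_i)+\omega_i$, divide by $2s$ and optimize in $s$.
\end{proof}

\begin{Lemma}\label{lemrand}
If $\Xi\ge0$ is determined before $J_i$ is drawn, then
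\[
\bE\big[\Xi\sqrt{G_i}\big]\le2\big(N^{-1}\bE[\Xi^2]\big)^{1/2}\big(\bE\|r_i\|_i^2\big)^{1/2}.
\]
\end{Lemma}

\begin{proof}
We have $\lambda_i(j)\ge\sum_{l=j}^N(\lambda_i(l)-\lambda_i(l+1))$ and $\mathbf P(J_i\le l)=\frac{l+1}2\mathbf P(J_i=l)$. Exchanging the order of summation, we obtain
\[
\bE\|r_i\|_i^2\ge\bE[\lambda_i(J_i)]\ge\sum_{l=1}^N\mathbf P(J_i\le l)\,\bE[\lambda_i(l)-\lambda_i(l+1)]\ge\tfrac12\bE[J_iG_i].
\]
Also $\bE[\Xi^2/J_i]=\frac2{N+1}\bE[\Xi^2]$. The Cauchy--Schwarz inequality ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
\emph{Step 1: the error identity.} Fix, independently of the draws, pairs $\Phi_i=(\phi_i,\psi_i)\in\Hc_{i,k}$ and a decomposition $Y_i^\pi-\phi_i=a_i+b_i$ with $b_N=0$. Let $\beta_i=\|b_i-\E_ib_{i+1}\|$ and $B=\sum_i\beta_i$. Then $\|b_i\|\le\|b_{i+1}\|+\beta_i$, and by \eqref{bessel},
\[
h_i\|\sD_ib_{i+1}\|^2\le\|b_{i+1}\|^2-\|\E_ib_{i+1}\|^2\le\|b_{i+1}\|^2-\|b_i\|^2+2\beta_i\|b_i\| .
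\]
Summing, we get
\begin{equation}\label{bb}
\max_i\|b_i\|\le B,\qquad\sum_ih_i\|\sD_ib_{i+1}\|^2\le2B^2 .
\end{equation}
With $\Theta_i=(Y_i^\pi,Z_i^\pi)$ and $\bb_i=(b_i,\sD_ib_{i+1})$, define $e_N=0$ and
\begin{gather*}
\be_i=(e_i,\zeta_i)=\hP_i-\Theta_i+\bb_i,\qquad
\ba_i=\Theta_i-\bb_i-\Phi_i=(a_i,\ Z_i^\pi-\psi_i-\sD_ib_{i+1}),\\
\gamma_i=\|a_i\|^2+\beta_i^2+\omega_i+h_i\big(\|b_i\|^2+\|\sD_ib_{i+1}\|^2+\|Z_i^\pi-\psi_i\|^2\big),\qquad
\Xi_i=\|e_{i+1}\|+\sqrt{\gamma_i}.
\end{gather*}
The number $\gamma_i$ is deterministic, $\|\ba_i\|_i^2\le2\gamma_i$, and $\Xi_i$ is determined before $J_i$ is drawn. Since $\hU_{i+1}=e_{i+1}+Y_{i+1}^\pi-b_{i+1}$, equation \eqref{Ypi} gives, for all $\Psi\in\H_i$,
\begin{equation}\label{idB}
R_i(\Psi)=\Pi_ie_{i+1}-(\Psi-\Theta_i+\bb_i)+(p_i(\Psi),0),
\end{equation}
where $p_i(\Psi)=h_i(f_i(\Psi)-f_i(\Theta_i))+b_i-\E_ib_{i+1}$.

\emph{Step 2: a rough bound.} We have
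\[
\|p_i(\Phi_i)\|\le Kh_i(\|a_i\|+\|b_i\|+\|Z_i^\pi-\psi_i\|)+\beta_i\le C\sqrt{\gamma_i},
\]
so \eqref{idB} and \eqref{bessel} give $\|R_i(\Phi_i)\|_i\le C\Xi_i$. Since $m_i\ge k$, we may take $\Psi=\Phi_i$ in \eqref{min}, whence $\|r_i\|_i\le C\Xi_i$. By \eqref{lip}, $\|\Phi_i-\hP_i\|_i\le2\|R_i(\Phi_i)-r_i\|_i$. Finally $-\be_i=\ba_i+(\Phi_i-\hP_i)$. Altogether,
\begin{equation}\label{rough}
\|R_i(\Phi_i)\|_i+\|r_i\|_i+\|\Phi_i-\hP_i\|_i+\|\be_i\|_i\le C\Xi_i .
\end{equation}

\emph{Step 3: the energy inequality.} Write $p_i=p_i(\hP_i)$ and $Q_i=h_i\|\zeta_i\|^2+\|r_i\|_i^2$. At $\Psi=\hP_i$, \eqref{idB} reads $\Pi_ie_{i+1}=\be_i+r_i-(p_i,0)$. Expanding the squared norm and using \eqref{bessel} and \eqref{rough}, we find
\[
\|e_i\|^2+Q_i\le\|e_{i+1}\|^2+C\Xi_i\|p_i\|-2\langle\be_i,r_i\rangle_i .
\]
As $\hP_i-\Theta_i=\be_i-\bb_i$, the Lipschitz condition and \eqref{rough} give
\[
\|p_i\|\le\beta_i+Ch_i\Xi_i+Kh_i\|\zeta_i\|+C\sqrt{h_i\gamma_i}.
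\]
By Lemma \ref{lemex} and \eqref{rough},
\begin{align*}
-\langle\be_i,r_i\rangle_i&=\langle\ba_i,r_i\rangle_i+\langle\Phi_i-\hP_i,r_i\rangle_i\\
&\le\sqrt{2\gamma_i}\,\|r_i\|_i+C\Xi_i\big(\sqrt{h_i}\,\|r_i\|_i+\sqrt{G_i}+\sqrt{\omega_i}\big).
\end{align*}
We absorb the terms containing $\|\zeta_i\|$ and $\|r_i\|_i$ by Young's inequality. With $\alpha_i=\beta_i+\sqrt{\omega_i}$, this leaves
\begin{equation}\label{energy}
\|e_i\|^2+\tfrac12Q_i\le\|e_{i+1}\|^2+I_i,\qquad I_i:=C\big(h_i\Xi_i^2+\alpha_i\Xi_i+\gamma_i+\Xi_i\sqrt{G_i}\big).
\end{equation}

\emph{Step 4: averaging over the widths.} Let $x_i^2=\bE\|e_i\|^2$. Note that $\bE[\Xi_i^2]\le2x_{i+1}^2+2\gamma_i$ and $\alpha_i\le2\sqrt{\gamma_i}$. Lemma \ref{lemrand} and Young's inequality give
\begin{equation}\label{EI}
\bE I_i\le\tfrac14\bE Q_i+C\big((h_i+N^{-1})x_{i+1}^2+\alpha_ix_{i+1}+\gamma_i\big).
\end{equation}
Set $\Gamma=(\sum_i\alpha_i)^2+\sum_i\gamma_i$. By \eqref{energy}, \eqref{EI} and Lemma \ref{gron}, $\max_ix_i^2+\sum_i\bE Q_i\le C\Gamma$. Then \eqref{EI} shows that $\sum_i\bE I_i\le C\Gamma$, while \eqref{energy} shows that $\max_i\|e_i\|^2\le\sum_iI_i$. Together with \eqref{bb}, this yields
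\[
\bE[\Ec^\pi]\le C\Gamma\le C\Big(\sum_i\|a_i\|^2+B^2+\sum_ih_i\|Z_i^\pi-\psi_i\|^2+\bar\omega\Big).
\]
Taking the infimum over $\Phi,a,b$ proves the first estimate in \eqref{estB}.

\emph{Step 5: passage to the true solution.} Take now $b_i=Y_{t_i}-Y_i^\pi$ for $i<N$, and $b_N=0$. By \eqref{BSDE} and \eqref{Ypi},
\[
b_i-\E_ib_{i+1}=\E_i\int_{t_i}^{t_{i+1}}\big(f(t,\Xc_t,Y_t,Z_t)-f_i(\Theta_i)\big)dt+\mathbf 1_{i=N-1}\,\E_i[g(\Xc_T)-g(X_N)].
\]
The strong error estimate for the Euler scheme and \eqref{BSDE} give
\[
\sum_i\int_{t_i}^{t_{i+1}}\big(\|\Xc_t-X_i\|^2+\|Y_t-Y_{t_i}\|^2\big)dt\le C_0|\pi|.
\]
By {\bf (H1)}, \eqref{disc} and the Cauchy--Schwarz inequality, it follows that $[b]_\pi^2\le C_0\Dc(\pi)$. Hence $\Ac_k^\pi\le2\Ac_k+C_0\Dc(\pi)$, which proves the second estimate.
\end{proof}

\begin{Remark}[A deterministic rule]
Randomness can be traded for adaptivity and a logarithm. Let $J=\lceil N\log(N+1)\rceil$ and
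\[
\Lambda_j=\lambda_i(j)-\lambda_i(J+1)+N^{-1}\big(\lambda_i(1)-\lambda_i(J+1)\big).
\]
These numbers involve only differences of minimal losses. Since $\Lambda_{J+1}=\Lambda_1/(N+1)\ge(1-\frac1N)^J\Lambda_1$, some $j\le J$ satisfies $\Lambda_{j+1}\ge(1-\frac1N)\Lambda_j$. Take $J_i=j$. Then $G_i\le\Lambda_j/N\le\|r_i\|_i^2/N+C\Xi_i^2/N^2$ by \eqref{rough}. This gives \eqref{EI}, and hence \eqref{estB}, without $\bE$.
\end{Remark}

For constant coefficients, $\Ac_k$ is bounded by familiar quantities. Put
\begin{gather*}
\delta_i^u=\inf_{U\in\Nc_k}\|u(t_i,\Xc_{t_i})-U(\Xc_{t_i})\|^2,\qquad
\delta^Z=\sum_i\inf_{V\in\Nc_k^d}\int_{t_i}^{t_{i+1}}\|Z_t-V(\Xc_{t_i})\|^2dt,\\
\delta^{\rm par}=\inf_\varphi\Big\{\|(u-\varphi)(T,\Xc_T)\|^2+\int_0^T\|(\partial_t+\Lc)(u-\varphi)(t,\Xc_t)\|^2dt\Big\}.
\end{gather*}
The last infimum is over $\varphi\in C^{1,2}$ with derivatives of polynomial growth and $\varphi(t,\cdot)\in\Nc_k$ for all $t$. If $u$ is not smooth, $(\partial_t+\Lc)u(t,\Xc_t)$ stands for $-f(t,\Xc_t,Y_t,Z_t)$. The number $\delta^{\rm par}$ does not depend on the grid.

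\begin{Corollary}\label{cor}
Assume {\bf (H1)} with $\mu,\sigma$ constant. Then DBDP1 with the widths \eqref{widths} satisfies
\[
\bE[\Ec]\le C_0\Dc(\pi)+C\Big(\min\Big\{\delta^{\rm par},\sum_i\delta_i^u\Big\}+\delta^Z+\bar\omega\Big).
\]
\end{Corollary}

\begin{proof}
Here $X_i=\Xc_{t_i}$. The choice $b=0$ gives the term $\sum_i\delta_i^u$. Otherwise take $a=0$ and $b_i=(u-\varphi)(t_i,\Xc_{t_i})$ for $i<N$. By \eqref{BSDE} and It\^o's formula,
\[
b_i-\E_ib_{i+1}=-\E_i\int_{t_i}^{t_{i+1}}(\partial_t+\Lc)(u-\varphi)(t,\Xc_t)\,dt+\mathbf 1_{i=N-1}\,\E_i(u-\varphi)(T,\Xc_T).
\]
The Cauchy--Schwarz inequality and the infimum over $\varphi$ give the term $(1+T)\delta^{\rm par}$.
\end{proof}

Thus an approximation rate for the solution passes to the trained networks, at the price of a factor $N$ in the width and with no further dependence on $d$. Approximation results with sizes polynomial in $d$ are known for semilinear heat equations \cite{HJKN}. They cannot be inserted directly in \eqref{old}, whose targets are not the solution.

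\subsection{Convergence of RDBDP}

In this subsection, \eqref{Ypi} is replaced by $Y_N^\pi=g(X_N)$ and
\[
Z_i^\pi=\sD_iY_{i+1}^\pi,\qquad\widetilde Y_i^\pi=\E_iY_{i+1}^\pi+h_if_i(\widetilde Y_i^\pi,Z_i^\pi),\qquad Y_i^\pi=\max(\widetilde Y_i^\pi,g(X_i)).
\]
We refer to \cite{BC} for the error of this time discretization. The definitions of $\Ec^\pi,\eps_i^v,\eps_i^z$ are unchanged.

\begin{Theorem}[Estimates for RDBDP]
Under {\bf (H1)}, RDBDP satisfies \eqref{estA} for any widths. With the widths \eqref{widths},
\[
\bE[\Ec^\pi]\le C\sum_i\inf_{(\phi,\psi)\in\Hc_{i,k}}\big\{\|\widetilde Y_i^\pi-\phi\|^2+h_i\|Z_i^\pi-\psi\|^2\big\}+C\bar\omega .
\]
\end{Theorem}

\begin{proof}
Repeat both proofs with $\Theta_i=(\widetilde Y_i^\pi,Z_i^\pi)$ and $b=0$, so that $e_i=\widetilde U_i-\widetilde Y_i^\pi$ and $a_i=\widetilde Y_i^\pi-\phi_i$. The maximum is $1$-Lipschitz, so $|\hU_i-Y_i^\pi|\le|e_i|$. Identities \eqref{idA} and \eqref{idB} hold with $\Pi_i(\hU_{i+1}-Y_{i+1}^\pi)$ in place of $\Pi_ie_{i+1}$. The norm of this term is at most $\|e_{i+1}\|$, which is all that was used about it.
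\end{proof}

\section{Lower bounds}\label{seclow}

We now give examples in which the output of DBDP1 can be computed exactly. We take $T=1$, $x_0=0$, $\mu=0$ and a uniform step $h=1/N$, with $N$ a multiple of $4$. The diffusion matrix is either $I_d$ or $\sigma_0(t)I_d$, where
\[
\sigma_0(t)^2=\big(4-16|t-\tfrac14|\big)_+ .
\]
In the second case, $X_i$ is one and the same standard Gaussian vector for all $t_i\ge\frac12$.

The drivers do not depend on $z$, so the two networks are trained separately. For $t_i\ge\frac12$ we take for $\hU_i$ the exact minimizer, which will be shown to exist and to be unique. All other minimizations may have any tolerance up to $h^4$. We identify a function with its value at $X_i$.

We use the normalized Hermite polynomials $H_n$ and the following facts \cite[Chapter 4]{Jan}. The $n$-th chaos of a standard Gaussian vector $\xi$ is isometric to the space of symmetric $n$-tensors, with $H_n(\theta\cdot\xi)$ corresponding to $\theta^{\otimes n}$ for $|\theta|=1$. For an orthogonal projection $P$, conditioning on $P\xi$ acts as $P^{\otimes n}$.

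\subsection{Fixed width: failure of convergence}

\begin{Lemma}\label{lemadd}
Let $\xi\sim N(0,s^2I_d)$ with $s>0$, and let $v=\sum_lv_l(\xi_l)$ with square-integrable terms. Let $\rho_l$ be the squared $L^2$ distance from $v_l(\xi_l)$ to the affine functions of $\xi_l$. Suppose that $S$ is a set of $m<d$ indices, that $\min_{l\in S}\rho_l>\max_{l\notin S}\rho_l$, and that $v_l$ is even for $l\notin S$. Then
$\sum_{l\in S}v_l(\xi_l)+\sum_{l\notin S}\E v_l(\xi_l)$
is the unique best approximation of $v$ by a function of $m$ linear forms.
\end{Lemma}

\begin{proof}
We may take $s=1$. Write $v_l=\sum_nc_{l,n}H_n$, and let $(\epsilon_l)$ be the canonical basis of $\R^d$. Let $U$ be a function of $P\xi$, where $P$ is an orthogonal projection of rank $m$. For $n\ge2$,
\[
\Big|P^{\otimes n}\sum_lc_{l,n}\epsilon_l^{\otimes n}\Big|^2\le\Big|\sum_lc_{l,n}(P\epsilon_l)\otimes\epsilon_l^{\otimes(n-1)}\Big|^2=\sum_lc_{l,n}^2P_{ll}.
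\]
Since $0\le P_{ll}\le1$ and $\sum_lP_{ll}=m$, it follows that
\[
\|v-U\|^2\ge\|v-\E[v|P\xi]\|^2\ge\sum_l(1-P_{ll})\rho_l\ge\sum_{l\notin S}\rho_l .
\]
Equality throughout forces $P_{ll}=\mathbf 1_{l\in S}$ and $U=\E[v|P\xi]$, so that $U$ is the announced function. That function does give equality, because $\mathrm{Var}\,v_l(\xi_l)=\rho_l$ when $v_l$ is even.
\end{proof}

\begin{Theorem}[No convergence at fixed width]\label{thC}
Fix $m\ge1$ and one of the following settings:
\begin{itemize}
\item[(a)] $\varrho=\cos$, $L=2$, $d=m+1$, $\sigma=I_d$, $k=1$;
\item[(b)] some scalar network of width one is bounded and nonconstant, $d=m+1$, $\sigma=\sigma_0I_d$, $k=2$;
\item[(c)] $\varrho$ is the ReLU, $L=2$, $m$ is even, $d=1$, $\sigma=\sigma_0$, $k=5$.
\end{itemize}
Let $g=0$. There is a driver $f(t,x,y)=y+f(t,x,0)$, satisfying {\bf (H1)} and independent of $N$, such that $u(t,\cdot)\in\Nc_k$ for all $t$, and DBDP1 with constant width $m$ satisfies
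\[
\max_i\eps_i^v=O(N^{-2}),\qquad\sum_ih\,\eps_i^z=O(N^{-1}),\qquad\liminf_{N\to\infty}\,\max_i\|Y_{t_i}-\hU_i\|>0 .
\]
\end{Theorem}

\begin{Remark}
Setting (b) includes $\tanh$ and the sigmoid at any depth, and the ReLU with $L\ge3$. Since $\Dc(\pi)=O(1/N)$ here, the first term of \eqref{estA} cannot be replaced by $o(N)\sum_i\eps_i^v$. The mechanism is that the time discretization leaves residues of size $h$, which end up occupying all the neurons. Later increments of the solution are also of size $h$, but smaller, and exact minimization discards every one of them.
\end{Remark}

\begin{proof}
\emph{Step 1: blocking.} We construct bounded Lipschitz functions $\psi_1,\ldots,\psi_p,\chi\in\Nc_k$, with $\chi$ nonconstant and $\mathrm{span}(\psi_1,\ldots,\psi_p)\subset\Nc_m$, and a constant $c_0>0$, with the following property.
\begin{itemize}
\item[(B)] If $t_i\ge\frac12$ and $|c|<c_0\min_l|a_l|$, the unique best approximation of $\sum_la_l\psi_l+c\chi$ in $\Nc_m$, under the law of $X_i$, is $\sum_la_l\psi_l+c\,\E\chi(X_i)$.
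\end{itemize}
In (a), let $\psi=\cos$. In (b), let $\psi$ be a bounded scalar network of width one whose even part is not constant. One exists: if all translates of a continuous function have constant even part, the function satisfies Jensen's equation and is affine. In both cases take $p=m$, $\psi_l(x)=\psi(x_l)$ and $\chi(x)=\frac12(\psi(x_{m+1})+\psi(-x_{m+1}))$. The even part of $\psi$ is at most as far from the affine functions as $\psi$ is, so (P2) and Lemma \ref{lemadd} give (B) with $c_0=1$.

In (c), take $p=m/2$ and $\psi_l(x)=(x-2l+1)_+-(x-2l)_+$. The continuous piecewise affine functions supported in $[-1,0]$ with knots in $\frac14\mathbb Z$ form a three-dimensional subspace of $\Nc_5$. Choose $\chi\ne0$ in it, orthogonal to $1$ and $x$ under $N(0,1)$. Any $U\in\Nc_m$ has at most $m$ kinks. It is therefore affine on $(-1,0)$ or on one of the intervals $(j-\frac12,j+\frac12)$, $1\le j\le m$. In the first case its squared error is $c^2\|\chi\|^2+\|\sum_la_l\psi_l-U\|^2$. In the second it misses a kink of the target, so its error is at least $c_1\min_l|a_l|$, with $c_1>0$ depending only on $m$. This gives (B) with $c_0=c_1/\|\chi\|$.

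\emph{Step 2: the equation.} Let $\nu=\frac12$ in (a) and $\nu=0$ otherwise, and put $\psi_{p+1}=\chi$. On the time interval $[\frac12,1]$ we have $\Lc\psi_l=-\nu\psi_l$ and $\E_i\psi_l(X_{i+1})=e^{-\nu h}\psi_l(X_i)$. Choose nonzero, nonnegative functions $\alpha_1,\ldots,\alpha_{p+1}\in C_c^\infty(0,\frac12)$, supported in disjoint intervals arranged in increasing order, such that
\begin{equation}\label{small}
\max|\alpha_{p+1}'|\le\frac{c_0}4\min_{l\le p}\int\alpha_l .
\end{equation}
Define
\[
u(1-\tau,x)=e^{(1-\nu)\tau}\sum_{l=1}^{p+1}\alpha_l(\tau)\psi_l(x),\qquad f(1-\tau,x,y)=y+e^{(1-\nu)\tau}\sum_{l=1}^{p+1}\alpha_l'(\tau)\psi_l(x).
\]
Then {\bf (H1)} holds, $u$ solves \eqref{PDE} with $g=0$, and $u(t,\cdot)\in\Nc_k$.

\emph{Step 3: the dates $t_i\ge\frac12$.} Up to terms free of $U$, the loss is $(1-h)^2\|\hV_i-U\|^2$, where $(1-h)\hV_i=\E_i\hU_{i+1}+hf(t_i,X_i,0)$. Let $\rho=e^{-h}/(1-h)$, and for $l\le p$ put
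\[
a_n^l=\frac h{1-h}\sum_{j=1}^n\rho^{n-j}\alpha_l'(jh).
\]
We have $\rho^{n-j}=1+\frac h2(nh-jh)+O(h^2)$. Once $nh$ lies to the right of the support of $\alpha_l$, the trapezoidal rule and an integration by parts give $h\sum_j\alpha_l'(jh)=O(h^2)$ and $h\sum_j(nh-jh)\alpha_l'(jh)=\int\alpha_l+O(h^2)$. Thus
\begin{equation}\label{residue}
a_n^l=\frac h2\int\alpha_l+O(h^2).
\end{equation}
We claim that for large $N$ and $1\le n\le N/2$, up to additive constants,
\[
\hV_{N-n}=e^{(1-\nu)nh}\Big(\sum_{l\le p}a_n^l\psi_l+\frac h{1-h}\alpha_{p+1}'(nh)\chi\Big),\qquad\hU_{N-n}=e^{(1-\nu)nh}\sum_{l\le p}a_n^l\psi_l .
\]
The second formula holds for $n=0$, and at rank $n-1$ it implies the first at rank $n$. The first implies the second: this is immediate if $\alpha_{p+1}'(nh)=0$, and otherwise follows from (B), \eqref{small} and \eqref{residue}.

Hence $\eps_i^v=O(h^2)$ at these dates. Also $\eps_i^z=0$, since $\bar Z_i=0$ in (b) and (c), while in (a) the first $m$ components of $\bar Z_i$ are multiples of $\sin x_1,\ldots,\sin x_m$ and the last is zero. Let $\sd$ denote the standard deviation, and let $1-t_i$ be a grid point nearest to a maximum point of $\alpha_{p+1}$. Then $\sd(\hU_i)=O(h)$ by \eqref{residue}, whereas $\sd(Y_{t_i})$ is bounded away from zero. This proves the lower bound.

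\emph{Step 4: the dates $t_i<\frac12$.} Here $f(t_i,\cdot,0)=0$, so $\sd(\hV_i)\le\sd(\hU_{i+1})/(1-h)$. The space $\mathrm{span}(1,\hU_i)$ lies in $\Nc_m$, so $\hU_i$ is within $2h^2$ of the orthogonal projection of $\hV_i$ on it. Therefore $\sd(\hU_i)\le\sd(\hV_i)+2h^2$. As $\sd(\hU_{N/2})=O(h)$, all these standard deviations are $O(h)$. Finally $\eps_i^v\le\sd(\hV_i)^2$, and $h\eps_i^z\le h\|\bar Z_i\|^2\le\sd(\hU_{i+1})^2$ by \eqref{bessel}.
\end{proof}

\subsection{Large constant width: superpolynomial amplification}

One might hope to recover \eqref{star}, perhaps with a polynomial loss in $N$, by letting a constant width grow fast enough with $N$. This is not possible.

\begin{Theorem}[No constant width suffices]\label{thD}
Let $\varrho=\tanh$ and $L\ge3$. There is $N_0$ such that the following holds for all $N\ge N_0$ and all $m\ge1$. With $d=m+1$ and $\sigma=\sigma_0I_d$, there are Lipschitz data $f(t,x,y)$ and $g$, satisfying {\bf (H1)} with $K=1$, for which DBDP1 with constant width $m$ satisfies
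\[
\max_i\delta_i(2)\le81,\qquad\max_i\|Y_i^\pi-\hU_i\|^2\ge e^{\sqrt N/100}.
\]
\end{Theorem}

Let $\xi=(\xi',\xi_{m+1})$ be standard Gaussian in $\R^m\times\R$. For $F=F(\xi')\in L^2$, let $\iota(F)$ be the infimum, over unit vectors $\theta\in\R^m$, of the distance from $F$ to the functions of $\xi'$ that are invariant under translations along $\theta$.

\begin{Lemma}\label{lemrigid}
(i) If $\chi=\chi(\xi_{m+1})$ is even and centered, and $\|\chi\|\le\iota(F)$, then $\|F+\chi-U\|\ge\|\chi\|$ for all $U\in\Nc_m$.

(ii) If $\varrho=\tanh$ and $L\ge3$, there is $F=F(x')\in\Nc_m$ with $|F|\le1$ and $\iota(F)\ge\frac1{10}$.
\end{Lemma}

\begin{proof}
(i) By (P2), $U$ is invariant along some vector $(s\theta,c)$ with $|\theta|=1$ and $s^2+c^2=1$. It is then a function of $\eta=c\,\theta\cdot\xi'-s\xi_{m+1}$ and of the projection $\xi''$ of $\xi'$ on $\theta^\perp$. Expand $F=\sum_nF_n(\xi'')H_n(\theta\cdot\xi')$ and $\chi=\sum_n\chi_nH_n(\xi_{m+1})$, where $\chi_n=0$ for $n=0$ and for odd $n$. Then
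\[
\E[F+\chi\,|\,\xi'',\eta]=\sum_n(c^nF_n+s^n\chi_n)H_n(\eta).
\]
For $n\ge1$ we have $\|c^nF_n+s^n\chi_n\|^2\le c^2\|F_n\|^2+s^2\chi_n^2$. For $n=1$ this is because $\chi_1=0$, and for $n\ge2$ it follows from convexity of the square. Since $\|F+\chi\|^2=\sum_n\|F_n\|^2+\|\chi\|^2$, we obtain
\[
\|F+\chi-U\|^2\ge s^2\sum_{n\ge1}\|F_n\|^2+c^2\|\chi\|^2\ge s^2\iota(F)^2+c^2\|\chi\|^2\ge\|\chi\|^2 .
\]

(ii) We first show that $F^\circ(x')=\prod_{l\le m}\sign(x_l)$ has $\iota(F^\circ)\ge\frac19$. Given $\theta$, put $v=\theta/\sum_l|\theta_l|$, so that $|v|\le\sum_l|v_l|=1$. The standard Gaussian density exceeds $0.24$ on $[0,1]$, hence
\[
\E|F^\circ(\xi'+v)-F^\circ(\xi')|=1-\prod_l\big(1-2\P(0<\xi_1<|v_l|)\big)\ge1-e^{-0.48}>\tfrac13 .
\]
If $F^\circ-\Delta$ is invariant along $\theta$, the left side is at most $\E|\Delta(\xi'+v)|+\E|\Delta(\xi')|$. The density of the law of $\xi'+v$ with respect to that of $\xi'$ has $L^2$ norm $e^{|v|^2/2}$. So this sum is at most $(\sqrt e+1)\|\Delta\|\le3\|\Delta\|$, and $\|\Delta\|\ge\frac19$.

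Let $\varsigma_r$ be the $r$-fold composition of $\tanh$, rescaled affinely so as to increase from $0$ to $1$. For $\lambda>0$ set
\[
F(x')=1+2\sum_{l=1}^m(-1)^l\varsigma_{L-2}\Big(\lambda\Big(\sum_{j=1}^m\varsigma_1(-\lambda x_j)-l+\frac12\Big)\Big).
\]
Then $F\in\Nc_m$. Moreover $|F|\le1$, because the alternating sum has decreasing terms in $[0,1]$. As $\lambda\to\infty$, the inner sum tends to the number of negative coordinates, so $F\to F^\circ$ almost everywhere. Since $\iota$ is $1$-Lipschitz on $L^2$, a large $\lambda$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
\emph{Step 1: the data.} Let $N\ge16$ and $q=1+\sqrt h/40$. Put $A_n=q^{\min(n,N/2-n)}$ for $0\le n\le N/2$, and $\Delta_n=A_n-A_{n-1}$. Then $|\Delta_n|\le\sqrt hA_n/40$.

Let $s_0$ be the median of $|\xi_{m+1}|$ and $\chi^\circ(s)=\sign(|s|-s_0)$. This centered function is the almost everywhere limit, as $\lambda\to\infty$, of the even networks
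\[
-1+2\varsigma_{L-1}(\lambda(s-s_0))+2\varsigma_{L-1}(\lambda(-s-s_0)),
\]
which take values in $[-1,1]$. So there is an even centered $\chi=\chi(x_{m+1})\in\Nc_2$ with $|\chi|\le2$ and $\|\chi-\chi^\circ\|\le1/A_{N/4}$.

Take $F$ from Lemma \ref{lemrigid}(ii), and let $\vartheta(y)=\min(1,(2-2|y|)_+)$. Set $g=\sqrt hF$ and
\[
hf(t_{N-n},x,y)=\Delta_n\big(\chi(x_{m+1})+\sqrt h\,F(x')\,\vartheta(y/A_n)\big),\qquad1\le n\le N/2 .
\]
Let $f=0$ at the other grid points, and interpolate linearly in time. Then $f$ is bounded and Lipschitz, with Lipschitz constant at most $\frac1{20}$ in $y$.

\emph{Step 2: the scheme.} We show by induction that $\hU_{N-n}=\sqrt hA_nF$ for $0\le n\le N/2$. This holds for $n=0$. Assume it at rank $n-1$. For $U\in\Nc_m$ put
\[
w=\sqrt hA_nF-U,\qquad\rho=\sqrt h\,\Delta_nF\,(\vartheta(U/A_n)-1).
\]
Up to terms free of $U$, the loss is $\|\Delta_n\chi+w+\rho\|^2$. Since $\|2\Delta_n\chi\|\le\sqrt hA_n/10\le\iota(\sqrt hA_nF)$, Lemma \ref{lemrigid}(i) gives $\|2\Delta_n\chi+w\|\ge\|2\Delta_n\chi\|$. On expanding, this becomes
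\[
\|\Delta_n\chi+w\|^2\ge\|\Delta_n\chi\|^2+\tfrac12\|w\|^2 .
\]
Where $\rho\ne0$, we have $|U|>A_n/2$ and so $|w|\ge A_n/4$. At such points $|\rho|\le h|w|/10$ and $|\Delta_n\chi|\le|w|$. Thus $2|\rho|\,|\Delta_n\chi+w|\le w^2/4$ everywhere. The loss is therefore at least $\|\Delta_n\chi\|^2+\frac14\|w\|^2$, with equality at $w=0$. This completes the induction.

\emph{Step 3: the exact solution.} Let $d_n=\|Y_{N-n}^\pi-A_n\chi^\circ\|$. As $\vartheta(\pm1)=0$, we have $hf(t_{N-n},\xi,A_n\chi^\circ)=\Delta_n\chi$. Hence \eqref{Ypi} gives
\[
(1-h)d_n\le d_{n-1}+|\Delta_n|\,\|\chi-\chi^\circ\|,\qquad1\le n\le N/2 .
\]
Since $d_0\le2$ and $\sum_n|\Delta_n|\le2A_{N/4}$, we get $d_n\le4(1-h)^{-N/2}\le8$. So $\|Y_{N-n}^\pi-A_n\chi\|\le9$. For $t_i<\frac12$ we have $\|Y_i^\pi\|\le\|Y_{N/2}^\pi\|\le9$. Thus $\delta_i(2)\le81$ for all $i$. On the other hand,
\[
\|Y_{3N/4}^\pi-\hU_{3N/4}\|\ge(1-\sqrt h)A_{N/4}-8,\qquad\log A_{N/4}^2\sim\sqrt N/80 .\qedhere
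\]
\end{proof}

\subsection{Arbitrary widths: the size $Nk$ is necessary}

\begin{Theorem}[Optimality of the overparametrization]\label{thE}
Let $\varrho=\cos$, $L=2$ and $k,M\ge1$. With $d=NM+k$, $\sigma=I_d$ and $g=0$, there is a driver $f(t,x)$ satisfying {\bf (H1)} such that, for every sequence of widths $1\le m_i\le M$, DBDP1 satisfies
\[
\max_i\|Y_i^\pi-\hU_i\|^2\ge c\,\frac{Nk}M\sum_i\delta_i(k)>0,
\]
where $c>0$ is an absolute constant.
\end{Theorem}

\begin{Remark}
The same driver defeats deterministic, random and adaptive choices of widths. So \eqref{star} with a constant depending only on $T$ and $K$ requires a maximal width of order $Nk$ at least. This is the order used in \eqref{widths} with $m=0$, and for these widths \eqref{star} is attained up to a constant.
\end{Remark}

\begin{proof}
Split the first $NM$ coordinates into blocks $S_1,\ldots,S_N$ of size $M$, and choose distinct numbers $c_l\in[2,3]$. Put $F_0=0$, $F_n=\sum_{l\in S_n}c_l\cos x_l$ and $\chi=\sum_{l>NM}\cos x_l$. Define
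\[
hf(t_{N-n},\cdot)=e^{-nh/2}(F_n-F_{n-1}+\chi),\qquad1\le n\le N,
\]
set $f(1,\cdot)=0$, and interpolate linearly in time. Then $Y_{N-n}^\pi=e^{-nh/2}(F_n+n\chi)$. As $\chi\in\Nc_k$, we have $\delta_{N-n}(k)\le\mathrm{Var}\,F_n\le9M$. This number is positive for $0<n<N$, by the inequality $\|v-U\|^2\ge\sum_l(1-P_{ll})\rho_l$ in the proof of Lemma \ref{lemadd}.

We claim that for $n\le N/2$, $e^{nh/2}\hU_{N-n}$ is a constant plus $\sum_la_l\cos x_l$, where $a_l\in\{0,c_l\}$ on $S_n$, $a_l\in\{0,-c_l\}$ on $S_1\cup\cdots\cup S_{n-1}$, and $a_l=0$ elsewhere. This is true for $n=0$. If it holds at rank $n-1$, the coefficients of $e^{nh/2}\hV_{N-n}$ are $c_l$ on $S_n$, lie in $\{0,-c_l\}$ on the earlier blocks, vanish on the later blocks, and equal $1$ on the last $k$ coordinates. At least $M$ of them have absolute value at least $2$, and these absolute values are distinct. By Lemma \ref{lemadd}, the minimizer keeps the $m_{N-n}$ largest in absolute value and drops the others. This proves the claim.

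In particular, $\hU_{N/2}$ does not depend on the last $k$ coordinates, and
\[
\|Y_{N/2}^\pi-\hU_{N/2}\|^2\ge e^{-1/2}(N/2)^2\,k\,\mathrm{Var}(\cos W^1_{1/2}).
\]
It remains to compare this with $\sum_i\delta_i(k)\le9MN$.
\end{proof}

\begin{Remark}
In Theorem \ref{thC} the equation is fixed and the error is measured against its true solution. In Theorems \ref{thD} and \ref{thE} the data depend on $N$, and what is ruled out are estimates of the form \eqref{star}, relative to the time-discrete solution. Replacing $(f,g)$ by $(sf(t,x,y/s),sg)$ multiplies $Y^\pi$ and $\hU$ by $s$, so the ratios in these two theorems are also achieved by data with Lipschitz and H\"older constants at most one. The diffusion in Theorem \ref{thD} is degenerate. We do not know whether, under uniform ellipticity, a very large constant width gives \eqref{star} with only a polynomial loss in $N$.
\end{Remark}

\end{document}
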